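\documentclass{amsart}
\usepackage{amsmath,amsfonts,latexsym,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Twisted central values beyond $GL(4)$]{Twisted central values of Hecke--Maass forms\\ beyond $GL(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be $5$, $6$ or $7$, and consider the Hecke--Maass cusp forms for $SL(n,\mathbb{Z})$ with spectral parameter at most $T$. We prove that almost every such form is determined within this set, up to a bounded number of possibilities, by the central values of its Dirichlet twists. We also prove that almost every such form has a twist which does not vanish at the centre. For $n=5$ the non-vanishing can fail for at most $O(T^{45/8+\varepsilon})$ of the roughly $T^{14}$ forms.
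\end{abstract}

\maketitle

\section{Introduction}

A cusp form $\pi$ on $GL(n)$ is expected to be determined by the numbers $L(\frac12,\pi\otimes\chi)$, as $\chi$ runs over the primitive Dirichlet characters. In particular these numbers should not all be zero. Determination was proved for holomorphic newforms by Luo and Ramakrishnan \cite{LR}, for self-dual forms on $GL(3)$ by Chinta and Diaconu \cite{CD}, and for all Hecke--Maass cusp forms for $SL(3,\mathbb{Z})$ by Munshi and Sengupta \cite{MS}. Non-vanishing is due to Luo \cite{Luo} for $n=3$ and to Radziwi\l\l\ and Yang \cite{RY} for $n=4$. For determination of Siegel forms of degree two see \cite{WWYY}.

Degree four is the limit of these methods. For $n\geq 5$ the argument of \cite{Luo} works only in the half plane $\Re s>1-2/n$, and the $p$-adic methods which reach the centre in higher rank (see \cite{DJR}) apply only to cohomological forms. Here we obtain results at the centre for Maass forms of degree greater than four, at the price of an exceptional set.

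Let $\mathcal{F}(T)$ be the set of cuspidal automorphic representations $\pi$ of $PGL(n)$ over $\mathbb{Q}$ which are unramified at every place, and whose Langlands parameter $\mu_\pi\in\mathbb{C}^n$ has norm at most $T$. Let $\mathcal{F}_0(T)$ be the subset on which $\mu_\pi$ is purely imaginary. (Conjecturally the two sets are equal.) Put
$$
d=\frac{n(n+1)}{2}-1,\qquad \kappa=\frac n2+\frac{n^2(n-4)}{8}.
$$
By Weyl's law $|\mathcal{F}_0(T)|\asymp T^d$. For $n=5,6,7$ the pair $(\kappa,d)$ is
$$
(45/8,\,14),\qquad (12,\,20),\qquad (175/8,\,27).
$$
We call $\pi$ and $\pi'$ \emph{equivalent} if
$$
L(\tfrac12,\pi\otimes\chi)=L(\tfrac12,\pi'\otimes\chi)
$$
for every even primitive character $\chi$.

\begin{theorem}\label{det}
Let $n\in\{5,6,7\}$. There are constants $K,\eta>0$ such that all but $O(T^{d-\eta})$ of the forms in $\mathcal{F}_0(T)$ are equivalent to at most $K$ forms in $\mathcal{F}(T)$.

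If the Rankin--Selberg $L$-functions of pairs of forms in $\mathcal{F}(T)$ satisfy the Riemann hypothesis, then all but $O(T^{\kappa+\varepsilon})$ of the forms in $\mathcal{F}(T)$ are equivalent to no other form in $\mathcal{F}(T)$.
\end{theorem}

\begin{theorem}\label{nonv}
Let $n\in\{5,6,7\}$. For all but $O(T^{\kappa+\varepsilon})$ forms $\pi\in\mathcal{F}(T)$ there is an even primitive character $\chi$ of conductor at most $T^{n^2/4+\varepsilon}$ with $|L(\frac12,\pi\otimes\chi)|\geq\frac12$.
\end{theorem}

In the level aspect a large sieve inequality of Blomer \cite{B} gives, much more easily, a smaller saving in every degree. For a prime $N$ let $\mathcal{G}(N)$ be the set of cuspidal representations of $PGL(n)$ of conductor $N$ which are spherical at infinity and have $\|\mu_\pi\|\leq T_0$. For fixed large $T_0$ there are $\asymp N^{n-1}$ of them.

\begin{theorem}\label{level}
Let $n\geq 3$. All but $O(N^{n-1-1/n+\varepsilon})$ forms $\pi\in\mathcal{G}(N)$ have $L(\frac12,\pi\otimes\chi)\neq0$ for some even primitive $\chi$.
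\end{theorem}

\begin{remark}
These theorems fall short of the conjecture. We do not show that the exceptional sets are empty, and we do not produce infinitely many non-vanishing twists of a given form. In Theorem~\ref{det} the competing forms are confined to $\mathcal{F}(T)$, and we obtain $K=1$ only conditionally.
\end{remark}

Theorems~\ref{det} and~\ref{nonv} rest on a twisted first moment over products of two primes, as in \cite{Luo} and \cite{MS}. Fix $0<\delta<1$, choose a prime $q_1$ with $T^\delta<q_1\leq 2T^\delta$, and put
$$
Q_2=q_1T^{n^2/4},\qquad Q=q_1Q_2,\qquad \mathcal{Q}=\{q_1q_2:\ Q_2<q_2\leq 2Q_2,\ q_2\text{ prime}\}.
$$
Let $\mathcal{X}$ be the set of even primitive characters with conductor in $\mathcal{Q}$. Its cardinality is $Y\asymp q_1Q_2^2/\log T$.

\begin{proposition}\label{prop}
Let $n\geq4$. There is a set $\mathcal{E}\subset\mathcal{F}(T)$ with $|\mathcal{E}|\ll T^{\kappa+(n+1)\delta}$ such that
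$$
\Bigl|\frac1Y\sum_{\chi\in\mathcal{X}}L(\tfrac12,\pi\otimes\chi)\bar\chi(\ell)-\frac{\lambda_\pi(\ell)}{\sqrt\ell}\Bigr|\leq q_1^{-1/5}
$$
for all $\pi\in\mathcal{F}(T)\setminus\mathcal{E}$ and all $1\leq\ell<q_1$.
\end{proposition}

The approximate functional equation has length about $(QT)^{n/2}$. The terms up to about $Q^2$ are estimated for each form separately, using Luo's device of a common factor in the moduli. The remaining terms form a linear expression in the $\lambda_\pi(m)$ whose coefficients do not depend on $\pi$. We take $Q$ so large that distinct forms are nearly orthogonal in this range, and then only few of them can make the expression large. No trace formula is used in the proof of the proposition.

Theorem~\ref{nonv} follows at once by taking $\ell=1$ and $\delta$ small in terms of $\varepsilon$. Theorem~\ref{det} needs more work, since the proposition recovers only the first few Hecke eigenvalues, and those only approximately. In place of strong multiplicity one we use an argument with smooth numbers. It is modelled on Linnik's treatment of the least quadratic non-residue and on its automorphic version by Duke and Kowalski \cite{DK}.

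\section{The set up}

Throughout, $T$ is large, $\varepsilon>0$ is small and may change from line to line, and implied constants may depend on $n$, $\delta$ and $\varepsilon$. For $\pi\in\mathcal{F}(T)$ write
$$
L(s,\pi)=\prod_p\prod_{j=1}^n\bigl(1-\alpha_{\pi,j}(p)p^{-s}\bigr)^{-1}=\sum_{m\geq1}\frac{\lambda_\pi(m)}{m^s},
\qquad \gamma_\pi(s)=\prod_{j=1}^n\Gamma_{\mathbb{R}}(s-\mu_{\pi,j}).
$$
The parameters of the dual form $\tilde\pi$ are the complex conjugates of those of $\pi$. Luo, Rudnick and Sarnak \cite{LRS} proved that
\begin{equation}\label{lrs}
|\alpha_{\pi,j}(p)|\leq p^{1/2-\vartheta},\qquad |\Re\mu_{\pi,j}|\leq\tfrac12-\vartheta,\qquad \vartheta=\frac1{n^2+1}.
\end{equation}

For a primitive character $\chi$ modulo $q$ let $w_\chi=g(\chi)/\sqrt q$ be its normalized Gauss sum. If $\chi$ is even, then $L(s,\pi\otimes\chi)$ is entire and
$$
L(\tfrac12+s,\pi\otimes\chi)=w_\chi^n\,q^{-ns}X_\pi(s)L(\tfrac12-s,\tilde\pi\otimes\bar\chi),\qquad X_\pi(s)=\frac{\gamma_{\tilde\pi}(\frac12-s)}{\gamma_\pi(\frac12+s)}.
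$$
By \eqref{lrs} and Stirling's formula, $X_\pi(s)$ is holomorphic in any strip $-A\leq\Re s\leq0$, and is $O_A((T+|s|)^{-n\Re s})$ there.

Fix a smooth function $V:[0,\infty)\to[0,1]$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Its Mellin transform $\tilde V$ decays rapidly in vertical strips, and its only singularity is a simple pole of residue $1$ at the origin. Put
$$
M=(QT)^{n/2}T^{\varepsilon},\qquad a=1/\log T.
$$
Let $\chi\in\mathcal{X}$ have conductor $q$. Integrate $L(\frac12+s,\pi\otimes\chi)\tilde V(s)M^s$ over $\Re s=2$, move the contour to $\Re s=-2$, apply the functional equation and expand the dual Dirichlet series. For the terms with $m>2M$ move on to $\Re s=-A$. They contribute $O_A(M^2(Q^nT^n/M^2)^A)$, which is $O(1/T)$ for large $A$. For the other terms move back to $\Re s=-a$. This gives
\begin{multline}\label{afe}
L(\tfrac12,\pi\otimes\chi)=\sum_m\frac{\lambda_\pi(m)\chi(m)}{\sqrt m}V\Bigl(\frac mM\Bigr)\\
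-\frac{w_\chi^n}{2\pi i}\int_{(-a)}\tilde V(s)\Bigl(\frac M{q^n}\Bigr)^sX_\pi(s)\sum_{m\leq2M}\frac{\overline{\lambda_\pi(m)}\,\bar\chi(m)}{m^{1/2-s}}\,\mathrm{d}s+O\Bigl(\frac1T\Bigr).
\end{multline}

Now fix $1\leq\ell<q_1$. Averaging \eqref{afe} we obtain
\begin{equation}\label{split}
\frac1Y\sum_{\chi\in\mathcal{X}}L(\tfrac12,\pi\otimes\chi)\bar\chi(\ell)=\mathfrak{F}_\pi+\mathfrak{S}_\pi+O(1/T),
\end{equation}
where
$$
\mathfrak{F}_\pi=\sum_m\frac{\lambda_\pi(m)}{\sqrt m}V\Bigl(\frac mM\Bigr)G(m),\qquad G(m)=\frac1Y\sum_{\chi\in\mathcal{X}}\chi(m)\bar\chi(\ell),
$$
and $\mathfrak{S}_\pi$ comes from the integral. On the line $s=-a+it$ we have
$$
\tilde V(s)(M/Q^n)^sX_\pi(s)\ll\frac{\log T}{1+t^2}.
$$
Hence by Cauchy's inequality
\begin{equation}\label{s}
|\mathfrak{S}_\pi|^2\ll T^\varepsilon\int_{\mathbb{R}}\Bigl|\sum_{m\leq2M}\frac{\overline{\lambda_\pi(m)}}{m^{1/2-s}}H_s(m)\Bigr|^2\frac{\mathrm{d}t}{1+t^2},
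\end{equation}
where, with $q$ the conductor of $\chi$,
$$
H_s(m)=\frac1Y\sum_{\chi\in\mathcal{X}}(q/Q)^{-ns}\,w_\chi^n\,\bar\chi(m\ell).
$$
Neither $G$ nor $H_s$ depends on $\pi$.

\section{Character sums}

A star on a sum over characters restricts it to primitive ones. For a prime $p$ and $j\geq1$ put
$$
k_j(u;p)=\frac1{\sqrt p}\;\sideset{}{^\star}\sum_{\chi\bmod p}w_\chi^j\,\bar\chi(u).
$$
For a function $F$ of period $c$ we write $\hat F(h)=c^{-1/2}\sum_{u\bmod c}F(u)e(uh/c)$.

\begin{lemma}\label{kl}
Let $p\nmid b$. The function $u\mapsto k_n(bu;p)$, its complex conjugate, and their Fourier transforms are all bounded by $n+1$.
\end{lemma}

\begin{proof}
If $p\mid u$ then $k_j(u;p)=0$. Otherwise, by orthogonality of characters,
$$
p^{(j+1)/2}k_j(u;p)=(p-1)\sum_{x_1\cdots x_j\equiv u\bmod p}e\Bigl(\frac{x_1+\dots+x_j}{p}\Bigr)-(-1)^j.
$$
Deligne \cite{D} bounds the hyper-Kloosterman sum by $jp^{(j-1)/2}$, so $|k_j|\leq j+1$. Since $g(\chi)g(\bar\chi)=\chi(-1)p$, the Fourier transform of $k_n(\cdot\,;p)$ at $h$ equals $k_{n-1}(-\bar h;p)$ if $p\nmid h$, and vanishes if $p\mid h$. Dilation and conjugation do not affect these bounds.
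\end{proof}

A primitive character modulo $q=q_1q_2$ is a product $\chi_1\chi_2$ of primitive characters, and $w_{\chi_1\chi_2}=\chi_1(q_2)\chi_2(q_1)w_{\chi_1}w_{\chi_2}$. Detecting the parity by $\frac12(1+\chi(-1))$ we find that
\begin{equation}\label{id1}
\sideset{}{^\star}\sum_{\substack{\chi\bmod q\\ \text{even}}}\chi(m)\bar\chi(\ell)=\frac{1_{(m,q)=1}}2\sum_\pm\prod_{i=1}^2\bigl((q_i-1)1_{m\equiv\pm\ell\bmod q_i}-1\bigr)
\end{equation}
and
\begin{equation}\label{id2}
\sideset{}{^\star}\sum_{\substack{\chi\bmod q\\ \text{even}}}w_\chi^n\,\bar\chi(u)=\frac{\sqrt q}2\sum_\pm k_n(\pm u\bar q_2^{\,n};q_1)\,k_n(\pm u\bar q_1^{\,n};q_2).
\end{equation}

\section{Rankin--Selberg sums}

Let $\nu=(\nu_p)_p$ run over families of partitions with at most $n$ parts, all but finitely many of them empty. Put
$$
N\nu=\prod_pp^{|\nu_p|},\qquad A_\pi(\nu)=\prod_ps_{\nu_p}(\alpha_\pi(p)),
$$
where $s_{\nu_p}$ is the Schur polynomial. By Cauchy's identity the Dirichlet coefficients of $L(s,\pi\times\tilde\pi')$ are
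\begin{equation}\label{cauchy}
\lambda_{\pi\times\tilde\pi'}(m)=\sum_{N\nu=m}A_\pi(\nu)\overline{A_{\pi'}(\nu)}.
\end{equation}
The term in which every $\nu_p$ has at most one part is $\lambda_\pi(m)\overline{\lambda_{\pi'}(m)}$.

We use the standard analytic properties of $L(s,\pi\times\tilde\pi')$ (see \cite[\S5.12]{IK}). Its Euler product converges absolutely for $\Re s>1$. The completed function has order one and satisfies a functional equation with $n^2$ gamma factors and conductor $1$. The only pole of $L(s,\pi\times\tilde\pi')$ is a simple one at $s=1$, present exactly when $\pi=\pi'$. Put
$$
\sigma_0=1+1/\log T.
$$
The next lemma is essentially due to Li \cite{Li}; see also \cite{ST}.

\begin{lemma}\label{rs}
Let $\pi,\pi'\in\mathcal{F}(T)$. For every $P\geq2$ we have
\begin{equation}\label{short}
L(\sigma_0,\pi\times\tilde\pi)\leq\exp\Bigl(O\Bigl(\frac{\log T}{\log P}\Bigr)\Bigr)\prod_{p\leq P}L_p(\sigma_0,\pi\times\tilde\pi).
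\end{equation}
Both $L(\sigma_0,\pi\times\tilde\pi)$ and the residue at $s=1$ are $O(T^\varepsilon)$. For $0\leq\Re s\leq\frac12$,
\begin{equation}\label{convex}
L(s,\pi\times\tilde\pi')\ll(T+|s|)^{n^2(1-\Re s)/2+\varepsilon}.
\end{equation}
\end{lemma}

\begin{proof}
Write $L(s)=L(s,\pi\times\tilde\pi)$. Take the real part of the logarithmic derivative of the Hadamard product, and drop the zeros by positivity. Using \eqref{lrs} for the gamma factors, we get for $1<\sigma\leq2$
\begin{equation}\label{logder}
\sum_p\sum_{k\geq1}\Bigl|\sum_j\alpha_{\pi,j}(p)^k\Bigr|^2\frac{\log p}{p^{k\sigma}}=-\frac{L'}{L}(\sigma)\leq\frac1{\sigma-1}+O(\log T).
\end{equation}
Hence $\sum_{p>P}\log L_p(\sigma_0)\ll\log T/\log P$, which is \eqref{short}.

By \eqref{lrs} each $L_p(\sigma_0)$ is $O(1)$, so the choice $P=\sqrt{\log T}$ gives $L(\sigma_0)\ll T^\varepsilon$. By \eqref{logder} the logarithmic derivative of $(\sigma-1)L(\sigma)$ is at least $-O(\log T)$ on $(1,\sigma_0]$. The residue is therefore $O((\sigma_0-1)L(\sigma_0))$.

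Finally \eqref{cauchy} gives $2|\lambda_{\pi\times\tilde\pi'}|\leq\lambda_{\pi\times\tilde\pi}+\lambda_{\pi'\times\tilde\pi'}$, so $L(s,\pi\times\tilde\pi')\ll T^\varepsilon$ on $\Re s=1+\varepsilon$. The functional equation and the Phragm\'en--Lindel\"of principle now give \eqref{convex}.
\end{proof}

In particular, for any fixed $A$,
\begin{equation}\label{avg}
\sum_{m\leq T^A}\frac{|\lambda_\pi(m)|^2}{m}\ll T^\varepsilon.
\end{equation}

The following large sieve inequality is also known. The duality argument is that of \cite{DK}, and the use of \eqref{cauchy} to avoid the Ramanujan conjecture comes from \cite{BTZ} and \cite{TZ}. At level one the proof is short.

\begin{lemma}\label{ls}
For any subset $\mathcal{S}\subset\mathcal{F}(T)$, any $X\geq1$ and any complex numbers $a_m$,
$$
\sum_{\pi\in\mathcal{S}}\Bigl|\sum_{m\leq X}a_m\lambda_\pi(m)\Bigr|^2\ll(XT)^\varepsilon\bigl(X+|\mathcal{S}|T^{n^2/2}\bigr)\sum_{m\leq X}|a_m|^2.
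$$
\end{lemma}

\begin{proof}
We prove the dual inequality. By positivity and \eqref{cauchy},
\begin{align*}
\sum_{m\leq X}\Bigl|\sum_{\pi\in\mathcal{S}}b_\pi\lambda_\pi(m)\Bigr|^2&\leq\sum_\nu V\Bigl(\frac{N\nu}X\Bigr)\Bigl|\sum_{\pi\in\mathcal{S}}b_\pi A_\pi(\nu)\Bigr|^2\\
&=\sum_{\pi,\pi'\in\mathcal{S}}\frac{b_\pi\bar b_{\pi'}}{2\pi i}\int_{(2)}L(s,\pi\times\tilde\pi')\tilde V(s)X^s\,\mathrm{d}s.
\end{align*}
Move the contour to $\Re s=\varepsilon$. By Lemma~\ref{rs} the pole contributes $O(XT^\varepsilon)$ when $\pi=\pi'$, and the new integral is $O(X^\varepsilon T^{n^2/2+\varepsilon})$. It remains to use $(\sum|b_\pi|)^2\leq|\mathcal{S}|\sum|b_\pi|^2$.
\end{proof}

We shall apply Lemma~\ref{ls} with $X=2M$ to coefficients which satisfy
\begin{equation}\label{coef}
\sum_{m\leq2M}|a_m|^2\ll T^\varepsilon\frac{q_1}{Q_2^2}=\frac{T^\varepsilon}{q_1T^{n^2/2}}.
\end{equation}
Since $M=q_1^nT^{n^3/8+n/2+\varepsilon}$, the resulting bound is $O(T^\varepsilon\Delta(\mathcal{S}))$, where
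$$
\Delta(\mathcal{S})=q_1^{n-1}T^\kappa+q_1^{-1/2}|\mathcal{S}|.
$$

\section{The first term}

\begin{lemma}\label{first}
For any $\mathcal{S}\subset\mathcal{F}(T)$ we have
$$
\sum_{\pi\in\mathcal{S}}\Bigl|\mathfrak{F}_\pi-\frac{\lambda_\pi(\ell)}{\sqrt\ell}\Bigr|^2\ll T^\varepsilon\Delta(\mathcal{S}).
$$
\end{lemma}

\begin{proof}
As $\ell<q_1$, it is coprime to every modulus in $\mathcal{Q}$. So $G(\ell)=1$, and the term $m=\ell$ contributes exactly $\lambda_\pi(\ell)/\sqrt\ell$.

Let $m\leq2M$ and $m\neq\ell$. The integers $m\pm\ell$ are non-zero and at most $Q_2^{O(1)}$ in size, so they have $O(1)$ prime factors greater than $Q_2$. Summing \eqref{id1} over $q_2$ gives
$$
G(m)\ll\frac{q_1Q_2}{Y}\ll\frac{\log T}{Q_2}.
$$
Thus the numbers $a_m=1_{m\neq\ell}\,G(m)V(m/M)/\sqrt m$ satisfy \eqref{coef}, and Lemma~\ref{ls} applies.
\end{proof}

\section{The second term}

Put
$$
\mathfrak{E}(s)=\sum_{m\leq Q_2^2}|H_s(m)|^2.
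$$

\begin{lemma}\label{second}
For any $\mathcal{S}\subset\mathcal{F}(T)$ we have
$$
\sum_{\pi\in\mathcal{S}}|\mathfrak{S}_\pi|^2\ll T^\varepsilon\Bigl(\Delta(\mathcal{S})+|\mathcal{S}|\sup_{\Re s=-a}\mathfrak{E}(s)\Bigr).
$$
\end{lemma}

\begin{proof}
Split the sum in \eqref{s} at $Q_2^2$. By Cauchy's inequality and \eqref{avg}, the part with $m\leq Q_2^2$ has absolute square $O(T^\varepsilon\mathfrak{E}(s))$ for each $\pi$.

For the other part we use the dual form of the large sieve for primitive Dirichlet characters \cite[Theorem 7.13]{IK}. It gives
$$
\sum_{m\leq2X}|H_s(m)|^2\ll\frac{X+Q^2}{Y}.
$$
Summing over dyadic ranges $X\geq Q_2^2$ we get
$$
\sum_{Q_2^2<m\leq2M}\frac{|H_s(m)|^2}{m}\ll\frac{q_1^2\log T}{Y}\ll T^\varepsilon\frac{q_1}{Q_2^2}.
$$
Since $|m^s|\leq1$, the coefficients of this part satisfy \eqref{coef} uniformly in $s$. We conjugate, apply Lemma~\ref{ls} for each $s$, and integrate.
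\end{proof}

\section{The remainder term}

The large sieve is not strong enough for $\mathfrak{E}(s)$. The saving comes from the prime $q_1$ which all the moduli share, as in \cite{Luo}, \cite{MS} and \cite{RY}. With our choice of lengths the dual variable runs over complete residue systems modulo $q_1$. So Parseval's identity can replace the estimates for correlations of hyper-Kloosterman sums used in those papers.

\begin{lemma}\label{rem}
For $\Re s=-a$ we have $\mathfrak{E}(s)\ll q_1^{-1/2}(\log T)^2$.
\end{lemma}

\begin{proof}
Put $W(x)=V(|x|)$. Insert \eqref{id2} in the definition of $H_s$, separate the two signs, and majorize the range of $m$ by $W(m/Q_2^2)$. Expanding the square gives
\begin{equation}\label{expand}
\mathfrak{E}(s)\ll\frac Q{Y^2}\sum_{b=\pm\ell}\ \sum_{q_2,q_2'}\Bigl|\sum_{m\in\mathbb{Z}}W\Bigl(\frac m{Q_2^2}\Bigr)F_1(m)F_2(m)F_3(m)\Bigr|,
\end{equation}
where
\begin{gather*}
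F_1(m)=k_n(bm\bar q_2^{\,n};q_1)\,\overline{k_n(bm\,\overline{q_2'}^{\,n};q_1)},\\
F_2(m)=k_n(bm\bar q_1^{\,n};q_2),\qquad F_3(m)=\overline{k_n(bm\bar q_1^{\,n};q_2')}.
\end{gather*}
These functions are bounded by Lemma~\ref{kl}. Hence the terms with $q_2=q_2'$ contribute $O(Q_2^3)$ to the sum over $q_2,q_2'$.

Suppose that $q_2\neq q_2'$, and put $c=q_1q_2q_2'$. By the Chinese remainder theorem the Fourier transform of $F_1F_2F_3$ at $h$ is
$$
\hat F_1(h\,\overline{q_2q_2'})\,\hat F_2(h\,\overline{q_1q_2'})\,\hat F_3(h\,\overline{q_1q_2}).
$$
The last two factors are bounded, again by Lemma~\ref{kl}. Since $c/Q_2^2\asymp q_1$, Poisson summation shows that the sum over $m$ is
$$
\ll\frac{Q_2^2}{\sqrt c}\sum_{h\in\mathbb{Z}}\frac{|\hat F_1(h\,\overline{q_2q_2'})|}{(1+|h|/q_1)^2}\ll\frac{Q_2}{\sqrt{q_1}}\sum_{h\bmod q_1}|\hat F_1(h)|\ll\sqrt{q_1}\,Q_2.
$$
In the last step we used Cauchy's inequality and $\sum_h|\hat F_1(h)|^2=\sum_u|F_1(u)|^2\ll q_1$.

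Thus \eqref{expand} is $O(QY^{-2}\sqrt{q_1}\,Q_2^3)$, and this is $O(q_1^{-1/2}(\log T)^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $\mathcal{S}$ be the set of $\pi\in\mathcal{F}(T)$ for which the inequality fails at our fixed $\ell$. By \eqref{split} and Lemmas~\ref{first}, \ref{second} and~\ref{rem},
$$
q_1^{-2/5}|\mathcal{S}|\ll T^\varepsilon\bigl(q_1^{n-1}T^\kappa+q_1^{-1/2}|\mathcal{S}|\bigr).
$$
For $\varepsilon<\delta/10$ and large $T$ the last term can be absorbed on the left. Hence $|\mathcal{S}|\ll q_1^nT^\kappa$. We let $\mathcal{E}$ be the union of these sets over $\ell<q_1$.
\end{proof}

\section{Equivalent forms}

In this section $n\in\{5,6,7\}$. If $\pi,\pi'\in\mathcal{F}(T)\setminus\mathcal{E}$ are equivalent, then Proposition~\ref{prop} gives
\begin{equation}\label{close}
\frac{|\lambda_\pi(p^j)-\lambda_{\pi'}(p^j)|}{p^{j/2}}\leq2q_1^{-1/5}\qquad(p\leq T^{\delta/20},\ 1\leq j\leq n).
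\end{equation}
To make use of this we must know that the numbers $\lambda_\pi(p)$ are usually not too small.

We quote the following special case of the theorem of Matz and Templier \cite{MT}. There are $c_n,A,\eta_0>0$ such that, for distinct primes $p,p'$ and $0\leq i,j\leq2$,
\begin{equation}\label{mt}
\sum_{\pi\in\mathcal{F}_0(T)}|\lambda_\pi(p)|^{2i}|\lambda_\pi(p')|^{2j}=c_nT^d\,m_p(i)\,m_{p'}(j)+O\bigl((pp')^AT^{d-\eta_0}\bigr).
\end{equation}
Here $m_p(i)$ is the integral of $|\alpha_1+\dots+\alpha_n|^{2i}$ against the unramified Plancherel measure of $PGL(n,\mathbb{Q}_p)$. Thus $m_p(0)=1$, $m_p(1)=1+p^{-1}+\dots+p^{1-n}$ and $m_p(2)\leq n^4$.

Fix $\theta=\min(\delta/20,\eta_0/4A)$ and put $P=T^\theta$. We call $\pi$ \emph{typical} if
\begin{equation}\label{typ}
\sum_{\sqrt P<p\leq P}\frac{|\lambda_\pi(p)|^2}{p}\geq\frac12.
\end{equation}

\begin{lemma}\label{st}
For some $\eta>0$, all but $O(T^{d-\eta})$ forms in $\mathcal{F}_0(T)$ are typical.
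\end{lemma}

\begin{proof}
Expanding the square and using \eqref{mt}, we get
$$
\sum_{\pi\in\mathcal{F}_0(T)}\Bigl(\sum_{\sqrt P<p\leq P}\frac{|\lambda_\pi(p)|^2-m_p(1)}{p}\Bigr)^2\ll T^dP^{-1/2}+P^{2A}T^{d-\eta_0}.
$$
The sum of $m_p(1)/p$ over these primes tends to $\log2>\frac12$. So each form which is not typical contributes $\gg1$ to the left side.
\end{proof}

\begin{lemma}\label{cluster}
There is a constant $K$, depending only on $n$ and $\delta$, such that a typical form $\pi\in\mathcal{F}(T)\setminus\mathcal{E}$ is equivalent to at most $K$ forms in $\mathcal{F}(T)\setminus\mathcal{E}$.
\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be the set of forms in $\mathcal{F}(T)\setminus\mathcal{E}$ which are equivalent to $\pi$, and let $B=|\mathcal{C}|$. For $\rho\in\mathcal{C}$ consider the square-summable vector
$$
v_\rho=\bigl(A_\rho(\nu)(N\nu)^{-\sigma_0/2}\bigr)_\nu,
$$
indexed by those $\nu$ for which $\nu_p$ is empty whenever $p>P$. It is the tensor product of local vectors $v_{\rho,p}$, $p\leq P$, each of norm at least $1$. Put $x=T^{n^2}$, and let $J$ be the orthogonal projection onto the coordinates with $N\nu\geq2x$. We shall bound $\|J\sum_{\rho\in\mathcal{C}}v_\rho\|$ from below and from above.

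\emph{The vectors $v_\rho$ nearly coincide.} Put $\beta_{\rho,i}=\alpha_{\rho,i}(p)p^{-\sigma_0/2}$. By Cauchy's identity
$$
\langle v_{\rho,p},v_{\rho',p}\rangle^{-1}=\prod_{i,j}\bigl(1-\beta_{\rho,i}\bar\beta_{\rho',j}\bigr).
$$
By \eqref{lrs} we have $|\beta_{\rho,i}|\leq2^{-\vartheta}$, so the product is bounded away from zero. The complete symmetric functions of the $\beta_{\rho,i}$ are the numbers $\lambda_\rho(p^j)p^{-j\sigma_0/2}$. The product is a fixed polynomial in these bounded quantities for $j\leq n$ and in the conjugates of those for $\rho'$. Hence \eqref{close} gives
$$
\langle v_{\rho,p},v_{\rho',p}\rangle=\|v_{\pi,p}\|^2+O(q_1^{-1/5})\qquad(\rho,\rho'\in\mathcal{C}),
$$
and so $\|v_{\rho,p}-v_{\pi,p}\|\ll q_1^{-1/10}$. Since $P\leq q_1^{1/20}$, expanding the tensor product gives
\begin{equation}\label{near}
\|v_\rho-v_\pi\|\leq\Bigl(\bigl(1+O(q_1^{-1/10})\bigr)^P-1\Bigr)\|v_\pi\|=o(\|v_\pi\|).
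\end{equation}

\emph{The projection $Jv_\pi$ is large.} The numbers $|v_\pi(\nu)|^2/\|v_\pi\|^2$ define a probability measure under which the $\nu_p$ are independent. As $\|v_{\pi,p}\|\ll1$ and $p^{\sigma_0}\ll p$, the probability that $\nu_p$ is non-empty is at least $c_0|\lambda_\pi(p)|^2/p$ for some constant $c_0>0$.

Fix an integer $k\geq2(n^2+1)/\theta$. By \eqref{lrs} each term in \eqref{typ} is $o(1)$. So the primes in $(\sqrt P,P]$ can be divided into $k$ sets, each of which contributes at least $1/4k$ to \eqref{typ}. With probability at least $(1-e^{-c_0/4k})^k$, every one of these sets contains a prime at which $\nu_p$ is non-empty. In that event $N\nu\geq P^{k/2}\geq2x$. Therefore $\|Jv_\pi\|\gg\|v_\pi\|$, and with \eqref{near} we obtain
\begin{equation}\label{lower}
\Bigl\|J\sum_{\rho\in\mathcal{C}}v_\rho\Bigr\|^2\gg B^2\|v_\pi\|^2.
\end{equation}

\emph{The upper bound.} By positivity we may now sum over all $\nu$. Then \eqref{cauchy} gives
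$$
\Bigl\|J\sum_{\rho\in\mathcal{C}}v_\rho\Bigr\|^2\leq\sum_{\rho,\rho'\in\mathcal{C}}\ \sum_m\frac{\lambda_{\rho\times\tilde\rho'}(m)}{m^{\sigma_0}}\Bigl(1-V\Bigl(\frac mx\Bigr)\Bigr).
$$
If $\rho\neq\rho'$ the $L$-function is entire, and by \eqref{convex} the inner sum is
$$
-\frac1{2\pi i}\int_{(1/2-\sigma_0)}L(\sigma_0+s,\rho\times\tilde\rho')\tilde V(s)x^s\,\mathrm{d}s\ll T^{n^2/4+\varepsilon}x^{-1/2}\ll\frac1T.
$$
If $\rho=\rho'$ the inner sum is at most $L(\sigma_0,\rho\times\tilde\rho)$. By \eqref{short} this is $O(\|v_\rho\|^2)$, which is $O(\|v_\pi\|^2)$ by \eqref{near}.

Comparing with \eqref{lower} and using $\|v_\pi\|\geq1$, we find $B^2\ll B+B^2/T$. Hence $B\ll1$.
\end{proof}

\begin{lemma}\label{grh}
Assume the Riemann hypothesis as in Theorem~\ref{det}. Then equivalent forms $\pi,\pi'\in\mathcal{F}(T)\setminus\mathcal{E}$ are equal.
\end{lemma}

\begin{proof}
Let $\Lambda_{\pi\times\tilde\pi'}(m)$ be the Dirichlet coefficients of $-L'/L(s,\pi\times\tilde\pi')$. Let $U\geq0$ be smooth, supported in $[\frac12,1]$, with integral $1$. By the hypothesis and \eqref{lrs}, all zeros, including the trivial ones, lie in $\Re s\leq1-2\vartheta$. On the line $\Re s=1-\vartheta$ we therefore have $L'/L\ll\log(T+|s|)$, and
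\begin{equation}\label{pnt}
\sum_m\Lambda_{\pi\times\tilde\pi'}(m)U(m/P)=1_{\pi=\pi'}P+O(P^{1-\vartheta}\log T).
\end{equation}

Let $p\leq P$. The polynomials $\prod_i(1-\alpha_i(p)z/\sqrt p)$ attached to $\pi$ and $\pi'$ are bounded away from zero on $|z|\leq1$. By \eqref{close} they differ there by $O(q_1^{-1/5})$, and hence so do their logarithms. Cauchy's estimate for the Taylor coefficients gives
$$
\sum_i\alpha_{\pi,i}(p)^k-\sum_i\alpha_{\pi',i}(p)^k\ll kp^{k/2}q_1^{-1/5}\qquad(k\geq1).
$$
So the sums \eqref{pnt} for the pairs $(\pi,\pi)$ and $(\pi,\pi')$ differ by $O(P^2q_1^{-1/5}\log P)=o(1)$. This forces $\pi=\pi'$.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{det}]
Take $\delta=\frac12$. Then $|\mathcal{E}|\ll T^{\kappa+(n+1)/2}\ll T^{d-1}$ for $n=5,6,7$. Discard from $\mathcal{F}_0(T)$ the forms in $\mathcal{E}$ and the forms which are not typical. By Lemma~\ref{cluster}, at most $K|\mathcal{E}|$ of the remaining forms are equivalent to a member of $\mathcal{E}$, and we discard these as well. By Lemma~\ref{st} we have removed $O(T^{d-\eta})$ forms for some $\eta>0$. The equivalence class in $\mathcal{F}(T)$ of any form that is left avoids $\mathcal{E}$, and so has at most $K$ elements.

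Under the Riemann hypothesis take $\delta=\varepsilon/(n+1)$. By Lemma~\ref{grh} each class has at most one element outside $\mathcal{E}$. Hence the classes with more than one element contain at most $2|\mathcal{E}|\ll T^{\kappa+\varepsilon}$ forms in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{level}]
Implied constants may now depend on $T_0$. Blomer's inequality \cite[Theorem 4]{B} states that
$$
\sum_{\pi\in\mathcal{G}(N)}\Bigl|\sum_{m\leq X}a_m\lambda_\pi(m)\Bigr|^2\ll N^{n-1+\varepsilon}\sum_{m\leq X}|a_m|^2
$$
whenever $X$ is at most a sufficiently small constant times $N$.

Take a prime $q\asymp N^{1/n-\varepsilon}$ and put $M=(Nq^n)^{1/2}N^{\varepsilon/2}$, so that $M=o(N)$. For even primitive $\chi$ modulo $q$, the twist $\pi\otimes\chi$ has conductor $Nq^n$ and root number $w_\pi\chi(N)w_\chi^n$, where $w_\pi$ is the root number of $\pi$. With these changes \eqref{afe} holds as before, with $a=1/\log N$ and error term $O(1/N)$.

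Average this formula over the $(q-3)/2$ even primitive characters. The term $m=1$ of the first sum gives $1$. For $m>1$ the average of $\chi(m)$ is $O(1_{m\equiv\pm1\bmod q}+1/q)$. By Lemma~\ref{kl} the average of $w_\chi^n\chi(N)\bar\chi(m)$ is $O(q^{-1/2})$. So both of the remaining sums have coefficients which are independent of $\pi$ and satisfy $\sum|a_m|^2\ll q^{-1}\log N$. It follows that
$$
\sum_{\pi\in\mathcal{G}(N)}\Bigl|\frac2{q-3}\;\sideset{}{^\star}\sum_{\substack{\chi\bmod q\\ \text{even}}}L(\tfrac12,\pi\otimes\chi)-1\Bigr|^2\ll\frac{N^{n-1+\varepsilon}}{q}.
$$
A form all of whose even twists vanish at the centre contributes $1$ to the left side, and the theorem follows.
\end{proof}

\end{document}
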